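\documentclass{amsart}

\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\near}{\mathscr S}
\newcommand{\loc}{\mathscr K}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\title[Nearly noncrossing jellyfish invariants]{Nearly noncrossing jellyfish invariants and rotation-invariant bases for flamingo Specht modules}
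\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser, Patrias, Pechenik, and Striker attached to each set partition of $[n]$ with $d$ blocks of size at least $r$ a jellyfish invariant in the flamingo Specht module $S^{(d^r,1^{n-rd})}$. They proved that noncrossing partitions give linearly independent invariants when $r\geq 2$, and conjectured the same for partitions within $r-3$ adjacent transpositions of a noncrossing one. We show that the exact threshold is $\lfloor r/2\rfloor-1$, for every $d\geq 2$ and $n\geq rd$. Thus the conjecture is true for $r=3,4$ and false for all $r\geq 5$. Independence holds for a larger, dihedrally invariant family, in which the transpositions may be cyclic and the bound applies to each block separately.

We also determine which Specht modules have a basis that the long cycle and the long element permute up to sign. A flamingo module has one exactly when $d-1$ leaves an even remainder modulo every odd divisor of $\gcd(n,r-1)$. In particular, infinitely many four-row flamingo modules have no web basis.
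\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Some Specht modules $S^\lambda$ of the symmetric group $\Sym_n$ have bases that can be drawn, and on which the group acts in a visible way. Fraser, Patrias, Pechenik, and Striker \cite{FPPS} call such a basis a \emph{web basis} if it has five features:
\begin{enumerate}[label=\textrm{(W.\arabic*)}]
\item its elements correspond to planar diagrams in a disk with $n$ marked boundary points;
\item the diagrams that occur can be recognized topologically;
\item\label{W3} up to sign, the long cycle $c=(1\,2\,\cdots\,n)$ rotates the diagrams;
\item\label{W4} up to sign, the long element $w_0$ reflects them; and
\item finitely many skein relations give the action of the simple transpositions.
\end{enumerate}
This paper concerns the \emph{flamingo} shapes $\lambda=(d^r,1^{n-rd})$. To a set partition $\pi$ of $[n]$ with $d$ blocks of size at least $r$, the paper \cite{FPPS} attaches a \emph{jellyfish invariant} $[\pi]_r\in S^\lambda$. The following is known about bases of these modules.

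\begin{itemize}
\item For rectangles, where $n=rd$, web bases exist when $r\leq 3$ \cite{Kuperberg,PPR}, when $r=4$ \cite{GPPSS}, and when $d=2$ \cite{Fraser}. For every rectangle, the Kazhdan--Lusztig basis is permuted up to sign by $c$ and $w_0$ (see \cite{Rhoades:CSP}).
\item For $r=2$, the noncrossing partitions without singletons index a web basis \cite{Rhoades:skein}, which consists of jellyfish invariants \cite{PPS}.
\item For every $r\geq 2$, the jellyfish invariants of noncrossing partitions are linearly independent \cite[Theorem~5.14]{FPPS}. As a step toward web bases for all flamingos, \cite[Conjecture~5.19]{FPPS} predicts that for $r\geq 3$ they stay independent when one adds all partitions that become noncrossing after at most $r-3$ adjacent transpositions.
\item Kim \cite{Kim}, building on \cite{Pylyavskyy}, extended the noncrossing invariants to a basis indexed by \emph{$r$-weakly noncrossing} partitions. This basis is not rotation invariant, and it does not contain the conjectured family. For instance, $(1\,3\,4\,5\mid 2\,6\,7\,8)$ is one transposition from noncrossing but is not $4$-weakly noncrossing. In the same paper, Kim constructed a web basis for $r=3$.
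\end{itemize}

We have two goals. The first is to settle the conjecture and find the correct bound. In Theorem~\ref{thm:main} we prove, for all $r\geq 2$, $d\geq 2$, and $n\geq rd$, that the invariants of the partitions within $t$ adjacent transpositions of a noncrossing partition are linearly independent if and only if
\[
t\leq \lfloor r/2\rfloor-1 .
\]
The conjecture is therefore true for $r=3,4$ and false for every $r\geq5$. We prove independence for a larger family, in which the transposition of $n$ and $1$ is allowed and \emph{each block} may take part in $\lfloor r/2\rfloor-1$ transpositions. This family is closed under rotation and reflection, and the total number of transpositions may grow linearly with $d$.

The dependence beyond the threshold comes from a known relation (Example~\ref{ex:five}), so the work lies in proving independence. The arguments of \cite{FPPS,Kim} for noncrossing and weakly noncrossing partitions are the closest precedents. The proof in \cite{FPPS} recovers a partition from the first and last elements of its blocks, which are read from a leading monomial. Nearly noncrossing partitions cannot be recovered in this way. We instead record the first and last $\lfloor r/2\rfloor$ elements of the blocks, choose where to cut the circle according to the supposed relation, and remove one block at a time.

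The second goal is to decide when the symmetries \ref{W3} and \ref{W4} can be achieved at all. In Theorem~\ref{thm:general}, we show that an arbitrary $S^\lambda$ has a basis permuted up to sign by $c$ and $w_0$ if and only if its character is nonnegative on the powers of $c$ of odd order. This is a signed and dihedral counterpart of a result of Alexandersson, Pfannerer, Rubey, and Uhlin \cite{APRU} on honest permutation actions of cyclic groups. For flamingos, the criterion becomes (Theorem~\ref{thm:flamingo}):
\[
\text{for every odd $e$ dividing $\gcd(n,r-1)$, the remainder of $d-1$ modulo $e$ is even.}
\]
This always holds for $r=2,3$. For $r=4$ it fails exactly when $3\mid n$ and $d\equiv 2\pmod 3$. Hence the web bases of Rhoades and Kim have no extension to all four-row flamingos. When the condition holds, we obtain a basis with the required symmetries, but not planar diagrams or skein relations.

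{\bf The paper is arranged as follows.} Section~\ref{sec:background} collects definitions and a classical fact about characters. Section~\ref{sec:coefficients} computes the coefficients of jellyfish invariants and exhibits the dependence. Section~\ref{sec:geometry} studies a distance function attached to a nearly noncrossing partition, and Section~\ref{sec:independence} uses it to prove independence. Section~\ref{sec:rotation} treats rotation-invariant bases and ends with some remarks.

\section{Background}\label{sec:background}

\subsection{Set partitions}
Let $\Pi(n,d,r)$ be the set of partitions of $[n]=\{1,\dots,n\}$ into $d$ blocks of size at least $r$. Given an arrangement of $[n]$ around a circle, a partition is \newword{noncrossing} if the convex hulls of its blocks are disjoint. Unless we say otherwise, the arrangement is $1,2,\dots,n$. An \newword{exchange} swaps two neighboring numbers on the circle that lie in different blocks.

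\begin{definition}\label{def:families}
Let $\near_t(n,d,r)$ consist of those $\pi\in\Pi(n,d,r)$ that become noncrossing after at most $t$ of the adjacent transpositions $s_1,\dots,s_{n-1}$. Let $\loc_t(n,d,r)$ consist of those $\pi\in\Pi(n,d,r)$ that become noncrossing after a sequence of exchanges in which each block takes part at most $t$ times.
\end{definition}

A transposition within a block does not change the partition, so $\near_t(n,d,r)\subseteq\loc_t(n,d,r)$. The family in \cite[Conjecture~5.19]{FPPS} is $\near_{r-3}(n,d,r)$.

\subsection{Jellyfish invariants}
We recall the construction from \cite[\S3]{FPPS}. Order the blocks of $\pi\in\Pi(n,d,r)$ as $(\pi_1\mid\dots\mid\pi_d)$. A \newword{jellyfish tableau} for $\pi$ is a partly filled array $U$ with $d$ columns and $n-(d-1)r$ rows. Its first $r$ rows are full, each later row has one entry, and column $j$ lists $\pi_j$ in increasing order. Let $R_j(U)$ be the set of rows occupied in column $j$, and let $\sgn(U)$ be the sign of the word obtained by reading the rows left to right, from the top down. Write $M_I^J$ for the minor of a matrix of indeterminates $(x_{ij})$ on rows $I$ and columns $J$. The \newword{jellyfish invariant} of $\pi$ is
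\[
[\pi]_r=\sum_U \sgn(U)\prod_{j=1}^d M_{R_j(U)}^{\pi_j}.
\]
It is defined to be $0$ if some block has fewer than $r$ elements. Reordering the blocks changes $[\pi]_r$ at most by a sign, so linear independence does not depend on the orderings. The invariants lie in $S^{(d^r,1^{n-rd})}$, and $w\cdot[\pi]_r=\sgn(w)[w\cdot\pi]_r$ for $w\in\Sym_n$ \cite[\S\S4--5]{FPPS}.

\subsection{Cores and characters}\label{sec:cores}
Let $\chi^\lambda$ be the character of $S^\lambda$. For $q\mid n$, write $\chi^\lambda_q$ for its value on the cycle type $(q^{n/q})$. This is its value on each power of $c$ of order $q$. For a partition $\rho$, let $e\rho$ be obtained by multiplying every part by $e$. The next result is due to Littlewood \cite{Littlewood}; see also \cite[\S2.7]{JK} and \cite[Ch.~I, \S5, Ex.~24]{Macdonald}.

\begin{theorem}\label{thm:littlewood}
Let $\lambda\vdash n$ have at most $d$ parts, let $e\mid n$, and put $b_i=\lambda_{d-i}+i$ for $0\leq i<d$.
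\begin{enumerate}
\item If $b_0,\dots,b_{d-1}$ and $0,\dots,d-1$ have different multisets of residues modulo $e$, then $\chi^\lambda(e\rho)=0$ for all $\rho\vdash n/e$.
\item Otherwise, there is a nonzero character $\psi$ of a representation of $\Sym_{n/e}$ such that $\chi^\lambda(e\rho)=\varepsilon\,\psi(\rho)$ for all $\rho\vdash n/e$. Here $\varepsilon$ is the sign of the permutation $\sigma$ of $\{0,\dots,d-1\}$ determined by requiring that $\sigma(i)\equiv b_i\pmod e$, and that $\sigma(i)<\sigma(j)$ whenever $i<j$ and $b_i\equiv b_j\pmod e$.
\end{enumerate}
\end{theorem}

\section{Coefficients of jellyfish invariants}\label{sec:coefficients}

In this section, we replace jellyfish invariants by functions with values in $\{0,\pm1\}$. We then use these functions to bound the threshold from above.

\begin{definition}
An \newword{$r$-test} is an $r\times d$ array $T$ of distinct elements of $[n]$. An ordered partition $\pi=(\pi_1\mid\dots\mid\pi_d)$ is \newword{compatible} with $T$ if every row of $T$ meets every block exactly once. In that case, define $\sigma_k\in\Sym_d$ by $T_{kj}\in\pi_{\sigma_k(j)}$, and set
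\[
\langle\pi,T\rangle=\prod_{k=1}^r\sgn(\sigma_k).
\]
If $\pi$ is not compatible with $T$, set $\langle\pi,T\rangle=0$.
\end{definition}

When $r$ is even, $\langle\pi,T\rangle$ does not depend on the order of the blocks.

\begin{lemma}\label{lem:tests}
We have $\sum_\pi\kappa_\pi[\pi]_r=0$ if and only if $\sum_\pi\kappa_\pi\langle\pi,T\rangle=0$ for every $r$-test $T$.
\end{lemma}
\begin{proof}
Expand the minors in $[\pi]_r$. The terms correspond to the arrays $U$ obtained from jellyfish tableaux by permuting entries within columns. The term of $U$ is the sign of its reading word times the product of the $x_{ki}$ over all entries $i$, where $k$ is the row containing $i$. Every such monomial has the form
\[
\prod_{k,j}x_{k,T_{kj}}\cdot\prod_i x_{r+i,y_i},
\]
where $T$ is an $r$-test and $y$ lists the numbers not in $T$. This monomial occurs exactly when $\pi$ is compatible with $T$. It then comes from a single $U$, whose first $r$ rows are the rows of $T$ sorted by block. Its coefficient is therefore $\langle\pi,T\rangle$ times the sign of the word formed by the rows of $T$ followed by $y$. The latter sign does not depend on $\pi$.
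\end{proof}

\begin{proposition}\label{prop:dependent}
If $r\geq2$, $d\geq2$, and $n\geq rd$, then the jellyfish invariants of $\near_{\lfloor r/2\rfloor}(n,d,r)$ are linearly dependent.
\end{proposition}
\begin{proof}
Cut $[n]$ into consecutive intervals $I,J,K_3,\dots,K_d$ with $|J|=r+1$ and $|K_i|=r$. Then $|I|\geq r-1\geq1$. For $B\subseteq J$, let
\[
\pi^B=\big((I\cup J)\setminus B\mid B\mid K_3\mid\dots\mid K_d\big).
\]
We claim that
\begin{equation}\label{eq:relation}
[\pi^J]_r=\sum_{j\in J}[\pi^{J\setminus\{j\}}]_r .
\end{equation}
Fix an $r$-test $T$. We may assume that each row meets each $K_i$ once, since otherwise every $\langle\pi^B,T\rangle$ vanishes. Row $k$ then has two entries $p_k,q_k$ in $I\cup J$, and
\[
\langle\pi^B,T\rangle=\pm\prod_{k=1}^r\big(\mathbf 1_B(q_k)-\mathbf 1_B(p_k)\big),
\]
with a sign independent of $B$. This is a polynomial of degree at most $r$ in the $r+1$ variables $\mathbf 1_B(j)$, $j\in J$. Hence $\sum_{B\subseteq J}(-1)^{|B|}\langle\pi^B,T\rangle=0$. The terms with $|B|<r$ vanish, so \eqref{eq:relation} follows from Lemma~\ref{lem:tests}.

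The $r+1$ partitions on the right of \eqref{eq:relation} are distinct members of $\Pi(n,d,r)$. The partition $\pi^J$ is different from them and is noncrossing; it contributes $0$ if $|I|=r-1$. Finally, suppose $j$ is preceded by $k$ elements of $J$. Then $\pi^{J\setminus\{j\}}$ becomes noncrossing when $j$ is moved to either end of $J$, and this takes $\min(k,r-k)\leq\lfloor r/2\rfloor$ adjacent transpositions.
\end{proof}

The identity \eqref{eq:relation} is an instance of the recurrence in \cite[\S5.2]{FPPS}, and for $n=rd$ it is a Pl\"ucker relation. What matters here is that all its terms are close to noncrossing.

\begin{example}\label{ex:five}
Take $r=5$, $d=2$, and $n=10$, and write $\mathrm X$ for $10$. Then
\begin{align*}
0={}&[12345\mid6789\mathrm X]_5+[12346\mid5789\mathrm X]_5+[12347\mid5689\mathrm X]_5\\
&+[12348\mid5679\mathrm X]_5+[12349\mid5678\mathrm X]_5+[1234\mathrm X\mid56789]_5 .
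\end{align*}
These partitions become noncrossing after $0,1,2,2,1,0$ adjacent transpositions, respectively. As $r-3=2$, this is a counterexample to \cite[Conjecture~5.19]{FPPS}.
\end{example}

\section{Geometry of nearly noncrossing partitions}\label{sec:geometry}

In this section, we attach to a partition a distance between the gaps of the circle. The aim is Proposition~\ref{prop:farthest}, which describes the gaps that are as far apart as possible.

\subsection{Combings}
Let $\pi$ be a partition of $[n]$, and assign each integer to the block of its residue modulo $n$. Given a second linear order $\prec$ on $\Z$, an \newword{inversion} is a pair $x<y$ with $y\prec x$. We always count inversions up to translation by $n$.

\begin{definition}
A \newword{$t$-combing} of $\pi$ is a linear order $\prec$ on $\Z$ such that
\begin{enumerate}[label=\textrm{(C.\arabic*)}]
\item $x\prec y$ if and only if $x+n\prec y+n$;
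\item\label{C2} the two members of an inversion lie in different blocks, and each block is involved in at most $t$ inversions; and
\item $\pi$ is noncrossing in the circular arrangement of $[n]$ induced by $\prec$.
\end{enumerate}
\end{definition}

By \ref{C2}, each integer lies in at most $t$ inversions. So $\prec$ has the order type of $\Z$, and its quotient by translation is indeed a circular arrangement of $[n]$. We call this the \newword{combed circle}, as opposed to the \newword{ordinary circle} $1,2,\dots,n$.

Every $\pi\in\loc_t(n,d,r)$ has a $t$-combing. To get one, start from $<$ and perform each exchange at all of its translates; each step changes the relative order of only one pair, up to translation. A $t$-combing also restricts to a $t$-combing when some elements of $[n]$ are deleted and the rest are renumbered.

The points of a block $B$ divide either circle into $|B|$ arcs, the \newword{sectors} of $B$. By \ref{C2}, the sectors have the same endpoints in both circles, so we identify them. They form a cycle of length $|B|$, whose graph distance we denote by $\dist_B$. For another block $A$, let $g_B(A)$ be the sector of $B$ that contains $A$ in the combed circle.

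\begin{lemma}\label{lem:cost}
Let $A\neq B$ be blocks of a partition with a $t$-combing. For $x\in A$, let $x_B$ be the sector of $B$ containing $x$ in the ordinary circle. Then $\sum_{x\in A}\dist_B(x_B,g_B(A))\leq t$.
\end{lemma}
\begin{proof}
The term of $x$ is at most the number of inversions between $x$ and points of $B$.
\end{proof}

\subsection{Distances between gaps}
For the rest of Section~\ref{sec:geometry}, fix a partition $\pi$ with $d\geq2$ blocks, all of size $2h$, together with an $(h-1)$-combing.

An \newword{ordinary gap} is a splitting $\Z=L\sqcup R$ into nonempty initial and final segments for $<$. A \newword{combed gap} is such a splitting for $\prec$. Up to translation, these are the $n$ spaces between neighboring points of the two circles. An ordinary gap is \newword{clean} if it is also a combed gap, and \newword{crossed} otherwise. So it is crossed exactly when some inversion straddles it.

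A gap $u$ of either kind lies in one sector $u_B$ of each block $B$. For gaps $p,u$ and a block $D$, define
\[
\delta(p,u)=\sum_B\dist_B(p_B,u_B)\qquad\text{and}\qquad k_p(D)=\sum_{B\neq D}\dist_B\big(p_B,g_B(D)\big).
\]
The function $\delta$ is symmetric and satisfies the triangle inequality. On ordinary gaps it does not depend on the combing. If a combed gap $q$ is adjacent to a point of $D$, then $q_B=g_B(D)$ for all $B\neq D$, so
\begin{equation}\label{eq:adjacent}
\delta(p,q)=k_p(D)+\dist_D(p_D,q_D)\leq k_p(D)+h .
\end{equation}
We can choose such a $q$ with $q_D$ opposite to $p_D$, and then equality holds. We call this $q$ an \newword{antipode} of $p$ in $D$.

A \newword{leaf} is a block whose points are consecutive on the combed circle. Its \newword{outer sector} is the one containing all the other blocks. Its \newword{center} is the combed gap that bisects its run of $2h$ points.

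\begin{lemma}\label{lem:center}
Let $E$ be a leaf, with run $e_1\prec\dots\prec e_{2h}$. Then its center $u$ is a clean gap. Moreover, there are at most $h-1$ pairs $(e_i,x)$ such that $x\notin E$ and $x$ lies between $e_i$ and $u$ in the ordinary order.
\end{lemma}
\begin{proof}
If $x\prec e_1$ and $x>e_h$, then $x$ forms inversions with $e_1,\dots,e_h$, which violates \ref{C2}. So $x\prec e_1$ implies $x<e_h$. In the same way, $x\succ e_{2h}$ implies $x>e_{h+1}$. Thus $u$ is clean. It also follows that each pair $(e_i,x)$ in the statement is an inversion.
\end{proof}

\begin{lemma}\label{lem:combedfar}
Let $p$ be a combed gap, and let $q$ be a combed gap that maximizes $\delta(p,q)$. Then $q$ is the center of a leaf whose outer sector contains $p$.
\end{lemma}
\begin{proof}
Let $E$ be a block with a point adjacent to $q$. By \eqref{eq:adjacent}, the block $E$ maximizes $k_p$, and $q_E$ is opposite to $p_E$. It suffices to show that every other block lies in the sector $p_E$.

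Suppose instead that $g_E(F)\neq p_E$, and cut the combed circle open at $p$. Then $F$ lies between two points of $E$. Any third block $B$ that contributes to $k_p(E)$ has $E$ between two of its consecutive points. Then $g_B(F)=g_B(E)$, so $B$ contributes the same amount to $k_p(F)$. Also, $F$ contributes nothing to $k_p(E)$, while $E$ contributes a positive amount to $k_p(F)$. Hence $k_p(F)>k_p(E)$, a contradiction.
\end{proof}

\subsection{Crossed gaps}\label{sec:crossed}
Let $u=(L,R)$ be a crossed gap. Let $\alpha$ be the $\prec$-first point of $R$, and let $\beta$ be the $\prec$-last point of $L$. They form an inversion, so their blocks $D$ and $D'$ are different. Put
\[
W=\{x:\alpha\preceq x\preceq\beta\},\qquad \Lambda=W\cap L,\qquad l=|\Lambda|,\qquad a=|W\cap D| .
\]
Each point of $\Lambda$ forms an inversion with $\alpha$, and each point of $W\cap R$ forms one with $\beta$. Hence $|W|\leq2h-2$. A sector of $D$ in the combed circle is a union of blocks, so it contains either no points or at least $2h$. Therefore $W\cap D$ is an initial segment of $W$ for $\prec$, and by \ref{C2} it lies in $R$. This gives $al$ inversions between $W\cap D$ and $\Lambda$, all straddling $u$.

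Let $u^\circ$ be the combed gap just before $\alpha$. Its left part is $L\setminus\Lambda$, so for every block $B$,
\begin{equation}\label{eq:comb}
\dist_B(u_B,u^\circ_B)\leq|\Lambda\cap B|\leq\#\{\text{inversions that involve $B$ and straddle $u$}\}.
\end{equation}
For $B\neq D$, we have $u^\circ_B=g_B(D)$. For $D$ itself, we have $u_D=u^\circ_D$, and passing the $a$ points of $W\cap D$ leads from this sector to $g_D(D')$. So for every gap $p$,
\begin{equation}\label{eq:crossedbound}
\delta(p,u)\leq k_p(D)+l+a+i,\qquad\text{where } i=\dist_D\big(p_D,g_D(D')\big).
\end{equation}
Reflecting the circle interchanges the roles of $D$ and $D'$.

\begin{lemma}\label{lem:crossed}
Let $u$ be crossed. Let $p$ be either a combed gap, or a crossed gap with $\delta(p,u)\geq2h$. Then, possibly after reflecting the circle, $l+a+i\leq h$. Consequently $\delta(p,u)\leq\delta(p,u')$, where $u'$ is an antipode of $p$ in $D$.
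\end{lemma}
\begin{proof}
If $p$ is combed, put $p^\circ=p$. Otherwise, let $p^\circ$ be as in \eqref{eq:comb}. The sectors $g_D(D')$ and $g_{D'}(D)$ together cover the combed circle. After reflecting if necessary, we may therefore assume that $p^\circ_D=g_D(D')$. If $p$ is combed, then $i=0$. If $p$ is crossed, then at least $i$ inversions involving $D$ straddle $p$.

In the second case, no inversion straddles both $p$ and $u$. Indeed, if $x<y$ is an inversion, then every integer between $x$ and $y$ forms an inversion with one of them. There are thus fewer than $2h$ such integers. Passing one point changes a single sector by one step, so any two gaps between $x$ and $y$ are at distance less than $2h$.

In both cases, \ref{C2} gives $al+i\leq h-1$. Since $a,l\geq1$, we have $a+l\leq al+1$, and so $l+a+i\leq h$. The last assertion follows from \eqref{eq:adjacent} and \eqref{eq:crossedbound}.
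\end{proof}

\begin{proposition}\label{prop:farthest}
Let $z$ and $u$ be ordinary gaps. Suppose that either
\begin{enumerate}[label=\textrm{(\alph*)}]
\item $z$ is clean, and $u$ maximizes $\delta(z,u)$ among ordinary gaps; or
\item $(z,u)$ maximizes $\delta$ among pairs of ordinary gaps.
\end{enumerate}
If $u$ is crossed, then there is a leaf $D=\{y_1,\dots,y_{2h}\}$ whose outer sector contains $z$ and whose center $u'$ satisfies $\delta(z,u')=\delta(z,u)$. Moreover, for some $1\leq a\leq h-1$, and up to reflection, the ordinary circle contains the consecutive points
\begin{equation}\label{eq:pattern}
y_1\cdots y_h\ \underset{u'}{\big|}\ y_{h+1}\cdots y_{2h-a}\ \ x_1\cdots x_{h-a}\ \underset{u}{\big|}\ y_{2h-a+1}\cdots y_{2h}.
\end{equation}
If $u$ is clean and \textup{(a)} holds, then $u$ is the center of a leaf whose outer sector contains $z$.
\end{proposition}
\begin{proof}
In case (a), let $m$ be the maximum of $\delta(z,q)$ over combed gaps $q$. In case (b), let $m$ be the maximum of $\delta$ over pairs of combed gaps. By Lemmas~\ref{lem:center} and~\ref{lem:combedfar}, this maximum is attained at clean gaps. Hence $m\leq\delta(z,u)$. The last assertion of the proposition now follows from Lemma~\ref{lem:combedfar}.

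In case (b), we also have $m\geq2h$. To see this, take blocks $E\neq F$. Choose a combed gap adjacent to a point of $E$ in the sector opposite to $g_E(F)$, and one adjacent to a point of $F$ in the sector opposite to $g_F(E)$. Each of $E$ and $F$ contributes $h$ to their distance.

Now let $u$ be crossed. Lemma~\ref{lem:crossed} applies with $p=z$, and gives $\delta(z,u)\leq\delta(z,u')$ for an antipode $u'$ of $z$ in $D$. If $z$ is clean, put $z'=z$. If $z$ is crossed, apply Lemma~\ref{lem:crossed} again, to the crossed gap $z$ and the combed gap $u'$. This gives a combed gap $z'$ with $\delta(z,u')\leq\delta(z',u')$. Either way,
\[
m\leq\delta(z,u)\leq\delta(z,u')\leq\delta(z',u')\leq m ,
\]
so equality holds throughout. By Lemma~\ref{lem:combedfar}, $u'$ is the center of a leaf. This leaf is $D$, because $u'$ is adjacent to a point of $D$. Since $u'_D$ is opposite to $z_D$, the sector $z_D$ is the outer one, and $i=0$.

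Equality in Lemma~\ref{lem:crossed} now forces $a+l=h$. Then $al\geq h-1$, so the $al$ inversions between $W\cap D$ and $\Lambda$ are the only inversions involving $D$. Let $y_1\prec\dots\prec y_{2h}$ be the run of $D$ that contains $\alpha$. Then $W\cap D$ consists of its last $a$ points. A point outside $D$ that lies between $y_1$ and $y_{2h}$ in the ordinary order forms an inversion with one of them, so it belongs to $\Lambda$. The $h-a$ points of $\Lambda$ are inverted with exactly the last $a$ points of the run. They therefore lie between $y_{2h-a}$ and $y_{2h-a+1}=\alpha$. Finally, $u$ separates $\Lambda$ from $\alpha$. This proves \eqref{eq:pattern}.
\end{proof}

The tie between $u$ and $u'$ in \eqref{eq:pattern} can be broken. For an ordinary gap $u$, let $\area(u)=\sum_z\delta(u,z)$, where $z$ runs over the $n$ gaps of the ordinary circle.

\begin{lemma}\label{lem:area}
In the configuration \eqref{eq:pattern}, we have $\area(u')>\area(u)$.
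\end{lemma}
\begin{proof}
For an integer $v$, let $v^*$ be the $h$th point after $v$ in the same block. Move an ordinary gap forward past $v$. Its distance to $z$ drops by $1$ for the $v^*-v$ gaps $z$ between $v$ and $v^*$, and rises by $1$ for all other $z$. So its area changes by $n-2(v^*-v)$.

For each of the $h-a$ points $v=y_{h+1},\dots,y_{2h-a}$, we have $v^*-v=n-h$. For $v=x_j$, the interval $(v,v^*]$ contains $h$ points from the block of $v$. It therefore extends past $x_{h-a}$, and contains the last $a$ points of $D$ as well. So $v^*-v\geq h+a$. Summing,
\[
\area(u)-\area(u')\leq(h-a)(2h-n)+(h-a)(n-2h-2a)=-2a(h-a)<0.\qedhere
\]
\end{proof}

\section{Linear independence}\label{sec:independence}

We prove independence in three steps. We first treat blocks of size $2h$ when the gap between $n$ and $1$ is clean. We then remove the assumption on that gap, and finally allow arbitrary $r$ and arbitrary block sizes.

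For a block with at least $2h$ elements, the \newword{head} is the set of its $h$ smallest elements, and the \newword{tail} is the set of its $h$ largest. Its \newword{width} is the sum of the tail minus the sum of the head. Let $P(\pi)$ be the union of the heads of the blocks of $\pi$, and let $o$ be the gap between $n$ and $1$. If all blocks have size $2h$, then every ordinary gap $u$ satisfies
\begin{equation}\label{eq:height}
\delta_\pi(o,u)=\#\{x\in P(\pi):x<u\}-\#\{x\in[n]\setminus P(\pi):x<u\}.
\end{equation}
Indeed, a block with $j$ points before $u$ contributes $\min(j,2h-j)$ to each side. Thus $P(\pi)$ and the function $\delta_\pi(o,\cdot)$ determine each other.

\subsection{A clean cut}

\begin{proposition}\label{prop:clean}
Let $n=2hd$ and $P\subseteq[n]$. Let $X$ be a nonempty set of partitions of $[n]$ into $d$ blocks of size $2h$. Suppose that each $\pi\in X$ has $P(\pi)=P$ and has an $(h-1)$-combing for which $o$ is clean. Then for any nonzero scalars $\kappa_\pi$, there is a $2h$-test $T$ whose first $h$ rows consist of the elements of $P$, and for which
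\[
\sum_{\pi\in X}\kappa_\pi\langle\pi,T\rangle\neq0 .
\]
\end{proposition}
\begin{proof}
We use induction on $d$. The case $d=1$ is trivial, so let $d\geq2$, and fix such a combing for each member of $X$.

Suppose $B$ is a block of some member, and let $X_B$ be the set of members having $B$ as a block. Deleting $B$ preserves the hypotheses. By induction, there is a test $T_B$ on $[n]\setminus B$ whose first $h$ rows consist of $P\setminus B$, and for which $\sum_{\pi\in X_B}\kappa_\pi\langle\pi\setminus B,T_B\rangle\neq0$. Form $T$ by appending a column to $T_B$, with the head of $B$ in the first $h$ rows and the tail of $B$ in the last $h$ rows. Then $\langle\pi,T\rangle=\langle\pi\setminus B,T_B\rangle$ for all $\pi\in X_B$. It therefore suffices to choose $B$, and the order of the new column, so that no member of $X\setminus X_B$ is compatible with $T$.

By \eqref{eq:height}, the function $\delta_\pi(o,\cdot)$ is the same for all $\pi\in X$. Let $u$ be the rightmost gap at which it is maximal. We apply Proposition~\ref{prop:farthest}(a) with $z=o$. If $u$ is clean for $\pi$, then $u$ is the center of a leaf of $\pi$. The head of this leaf lies to the left of $u$, and its tail lies to the right.

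\smallskip
\emph{Case 1: $u$ is clean for every member of $X$.}
Among the leaves centered at $u$, one for each member, let $B$ have the greatest width. We place the head of $B$ subject to the following rule: $b$ may not go in a row containing a point $x\notin B$ with $b<x<u$. By Lemma~\ref{lem:center}, this forbids at most $h-1$ cells of the $h\times h$ board of possible placements. One of the $h$ disjoint cyclic diagonals of the board avoids all of them, so the rule can be obeyed. Place the tail by the mirror-image rule.

In each of the first $h$ rows of $T$, the point of $B$ is now the largest entry to the left of $u$. In each of the last $h$ rows, it is the smallest entry to the right of $u$. Let $\pi'\in X$ be compatible with $T$, and let $B'$ be its leaf centered at $u$. The head of $B'$ has one point in each of the first $h$ rows, and the tail has one in each of the others. So $B'$ is at least as wide as $B$, with equality only if $B'=B$. By the choice of $B$, we get $\pi'\in X_B$.

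\smallskip
\emph{Case 2: $u$ is crossed for some member of $X$.}
This member contains the configuration \eqref{eq:pattern} or its reflection. The configuration lies inside $[n]$, because $o$ is in the outer sector of $D$. Since $u'$ also maximizes $\delta(o,\cdot)$, it is to the left of $u$, so the configuration is not reflected. We have $y_1,\dots,y_h\in P$ and $y_{h+1},\dots,y_{2h}\notin P$. By \eqref{eq:height}, the equality $\delta(o,u')=\delta(o,u)$ forces $x_1,\dots,x_{h-a}\in P$.

Thus $h-a$ is the length of the maximal run of elements of $P$ ending at $u$. It follows that $a$ and $D$ are determined by $P$, so every member for which $u$ is crossed lies in $X_D$. Take $B=D$. Put $y_h$ in the row containing $x_1$, and fill the rest of the new column in any allowed way.

Let $\pi'\in X\setminus X_D$. Then $u$ is clean for $\pi'$, so it is the center of a leaf $E$ of $\pi'$. The head of $E$ consists of $h$ elements of $P$ to the left of $u$. Let $b$ be the number of them that are at most $y_h$. The others are among the $x_j$, so $b\geq a$. Each of these $b$ points is separated from $u$ by the $h-a$ points $y_{h+1},\dots,y_{2h-a}$, none of which is in $E$. Lemma~\ref{lem:center} gives
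\[
b(h-a)\leq h-1\leq a(h-a).
\]
Hence $b=a$, and these are all the pairs counted in that lemma. The first fact shows that $x_1\in E$. The second shows that $y_h\in E$, since otherwise $y_h$ would give further pairs. So $E$ meets one row of $T$ twice, and $\pi'$ is not compatible with $T$.
\end{proof}

\subsection{Choosing the cut}

\begin{proposition}\label{prop:rectangle}
Let $n=2hd$. As $\pi$ ranges over the partitions of $[n]$ into $d$ blocks of size $2h$ that have an $(h-1)$-combing, the functions $\langle\pi,\cdot\rangle$ on $2h$-tests are linearly independent.
\end{proposition}
\begin{proof}
We may assume $d\geq2$. Suppose $\sum_{\pi\in X}\kappa_\pi\langle\pi,\cdot\rangle=0$, with $X$ nonempty and all $\kappa_\pi\neq0$. Fix a combing of each member. Consider triples $(\pi,u,z)$, where $\pi\in X$ and $u,z$ are ordinary gaps. Call a triple \emph{extremal} if it maximizes $\delta_\pi(u,z)$ and, subject to this, maximizes $\area_\pi(u)$.

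In an extremal triple, $u$ is clean for $\pi$. Otherwise, Proposition~\ref{prop:farthest}(b) and Lemma~\ref{lem:area} would give a triple $(\pi,u',z)$ with the same distance and a greater area.

Choose an extremal triple $(\pi,u,z)$, and renumber the circle cyclically so that $u=o$. Put $P=P(\pi)$ and $X_P=\{\pi'\in X:P(\pi')=P\}$. By \eqref{eq:height}, the triple $(\pi',o,z)$ is extremal for every $\pi'\in X_P$. So $o$ is clean for all of these partitions. Proposition~\ref{prop:clean} gives a test $T$, with $P$ in its first $h$ rows, such that $\sum_{\pi'\in X_P}\kappa_{\pi'}\langle\pi',T\rangle\neq0$.

Now let $\pi'$ be any member of $X$ compatible with $T$. Each block of $\pi'$ has exactly $h$ points in $P$. If such a block has $j$ points before a gap $v$, then those in $P$ outnumber the others by at most $\min(j,2h-j)$. Summing over the blocks and using \eqref{eq:height} for $\pi$, we get
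\[
\delta_\pi(o,v)\leq\delta_{\pi'}(o,v)\qquad\text{for all $v$.}
\]
Taking $v=z$ shows that $\delta_{\pi'}(o,z)$ is maximal. Extremality then gives $\area_{\pi'}(o)\leq\area_\pi(o)$, so equality holds for every $v$. Thus $\pi'\in X_P$. It follows that $\sum_{\pi'\in X}\kappa_{\pi'}\langle\pi',T\rangle\neq0$, a contradiction.
\end{proof}

\subsection{The exact threshold}

\begin{theorem}\label{thm:main}
Let $r\geq2$, $d\geq2$, $n\geq rd$, and $t\geq0$. Order the blocks of each partition arbitrarily. The following are equivalent:
\begin{enumerate}
\item the invariants $[\pi]_r$ for $\pi\in\loc_t(n,d,r)$ are linearly independent;
\item the invariants $[\pi]_r$ for $\pi\in\near_t(n,d,r)$ are linearly independent;
\item $t\leq\lfloor r/2\rfloor-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\near_t\subseteq\loc_t$, statement (1) implies (2). By Proposition~\ref{prop:dependent}, (2) implies (3). Assume (3), and put $h=\lfloor r/2\rfloor$. Suppose that $\sum_{\pi\in X}\kappa_\pi[\pi]_r=0$, with $X\subseteq\loc_t(n,d,r)$ nonempty and all $\kappa_\pi\neq0$. Every member of $X$ has an $(h-1)$-combing.

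Choose $\pi\in X$ for which the sum of the widths of the blocks is greatest. Let $N$ be the union of its heads and tails, so that $|N|=2hd$. If $r$ is even, put $\eta(\pi')=1$ for all $\pi'\in X$. If $r$ is odd, choose a point outside $N$ from each block of $\pi$, arrange these points as a $1$-test $C$, and put $\eta(\pi')=\langle\pi',C\rangle$. In both cases, $\eta(\pi)\neq0$.

Let $T$ be any $2h$-test with entries in $N$, and append the row $C$ if $r$ is odd. Lemma~\ref{lem:tests} gives
\[
\sum_{\pi'\in X}\kappa_{\pi'}\,\eta(\pi')\,\langle\pi'|_N,T\rangle=0 .
\]
As $T$ uses all of $N$, only those $\pi'$ contribute whose blocks all meet $N$ in $2h$ points. Their restrictions to $N$ have $(h-1)$-combings. By Proposition~\ref{prop:rectangle}, the term of $\pi$ must cancel against other terms with the same restriction. So some $\pi'\neq\pi$ in $X$ has $\pi'|_N=\pi|_N$, as unordered partitions.

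Each block of $\pi'$ is at least as wide as its intersection with $N$. Equality holds only if that intersection is the union of its head and tail. By the choice of $\pi$, equality holds for every block. Since $\pi'\neq\pi$, there are a point $y\notin N$ and distinct blocks
\[
A=\{a_1<\dots<a_{2h}\},\qquad B=\{b_1<\dots<b_{2h}\}
\]
of $\pi|_N$ such that $y$ is joined to $A$ in $\pi$ and to $B$ in $\pi'$. As $y$ lies in no head or tail of either partition, we have $a_h<y<a_{h+1}$ and $b_h<y<b_{h+1}$.

Restrict $\pi$ to $A\cup B\cup\{y\}$. Number the sectors of $B$ modulo $2h$, so that sector $j$ follows $b_j$. Then $y$ is in sector $h$. By Lemma~\ref{lem:cost}, there is a sector $g$ whose total distance from the points of $A\cup\{y\}$ is at most $h-1$. We cannot have $g=0$, as $y$ alone would contribute $h$. We cannot have $0<g<h$, as none of $a_{h+1},\dots,a_{2h}$ would be in sector $g$. Likewise, $h<g<2h$ is excluded by $a_1,\dots,a_h$. So $g=h$. If $a_h<b_h$, then none of $a_1,\dots,a_h$ is in sector $h$, which is again impossible. Hence $a_h>b_h$.

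The same argument applied to $\pi'$, with $A$ and $B$ interchanged, gives $b_h>a_h$. This contradiction proves (1).
\end{proof}

We have $r-3\leq\lfloor r/2\rfloor-1$ exactly when $r\leq4$. This gives the first of the following corollaries.

\begin{corollary}
Conjecture~5.19 of \cite{FPPS} is true for $r=3$ and $r=4$. For $r\geq5$, it is false for every $d\geq2$ and every $n\geq rd$.
\end{corollary}

\begin{corollary}\label{cor:dihedral}
For $r\geq2$, the invariants of $\loc_{\lfloor r/2\rfloor-1}(n,d,r)$ are a basis of a subspace of $S^{(d^r,1^{n-rd})}$. Up to sign, $c$ and $w_0$ act on this basis by rotation and reflection.
\end{corollary}
\begin{proof}
The family is closed under rotation and reflection, and $w\cdot[\pi]_r=\sgn(w)[w\cdot\pi]_r$. Independence is Theorem~\ref{thm:main} for $d\geq2$, and is trivial for $d=1$.
\end{proof}

\begin{example}
The module $S^{(2^4)}$ has dimension $14$. The noncrossing partitions span a subspace of dimension $4$. Corollary~\ref{cor:dihedral} enlarges it to dimension $12$, by adding the eight rotations of $(1\,2\,3\,5\mid4\,6\,7\,8)$.
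\end{example}

\section{Rotation-invariant bases}\label{sec:rotation}

In this section, we ask whether a whole Specht module can have a basis as symmetric as the one in Corollary~\ref{cor:dihedral}. We say that $w$ \newword{permutes a basis up to sign} if it sends each basis vector to plus or minus a basis vector. Property \ref{W3} requires this of $c$.

\subsection{A criterion for all shapes}
The paper \cite{APRU} studies when characters of symmetric groups restrict to permutation characters of a cyclic group, using M\"obius inversion and estimates for border-strip tableaux. We also count orbits by inversion. When signs are allowed, the counts turn out to be eigenvalue multiplicities, so no estimates are needed.

\begin{theorem}\label{thm:general}
For $\lambda\vdash n$, the following are equivalent:
\begin{enumerate}
\item $S^\lambda$ has a basis that both $c$ and $w_0$ permute up to sign;
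\item $S^\lambda$ has a basis that $c$ permutes up to sign;
\item $\chi^\lambda_e\geq0$ for every odd divisor $e$ of $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $e\mid n$ be odd. The element $c^{n/e}$ has odd order, so it cannot send a nonzero vector to its negative. Its trace is therefore the number of basis vectors that it fixes. This proves (3).

Now assume (3). We may take $n\geq3$. Write $n=2^an'$ with $n'$ odd. We first factor the characteristic polynomial of $c$. Let
\[
R_q(y)=\sum_{f\mid\gcd(q,y)}f\,\mu(q/f)
\]
be the Ramanujan sum, that is, the sum of the $y$th powers of the primitive $q$th roots of unity. In a representation of $\Sym_N$ with character $\theta$, an $N$-cycle has the eigenvalue $\exp(2\pi iy/N)$ with multiplicity
\begin{equation}\label{eq:multiplicity}
\frac1N\sum_{q\mid N}\theta(q^{N/q})\,R_q(y).
\end{equation}
This number depends only on the order of the eigenvalue. For $0\leq v\leq a$ and $e\mid n'$, define
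\[
b(v,e)=\frac en\sum_{q\mid n/e}\chi^\lambda_{eq}\,R_q(2^{a-v}).
\]
In case (1) of Theorem~\ref{thm:littlewood}, we have $b(v,e)=0$. In case (2), we have $\chi^\lambda_e=\varepsilon\,\psi(1)$, so $\varepsilon=1$ by assumption. Then $b(v,e)$ is the multiplicity \eqref{eq:multiplicity} for $N=n/e$ and $\theta=\psi$. So $b(v,e)$ is always a nonnegative integer.

If $y$ is a power of $2$ and $z$ is odd, then grouping the divisors $f$ by their odd parts gives
\[
R_q(yz)=\sum_{e\mid\gcd(q,z)}e\,R_{q/e}(y).
\]
Take $y=2^{a-v}$ and $z=n'/j$, where $j\mid n'$, and substitute into \eqref{eq:multiplicity}. We find that each root of unity of order $2^vj$ is an eigenvalue of $c$ on $S^\lambda$ with multiplicity $\sum_{e\mid n'/j}b(v,e)$. Put
\[
F_{0,e}(x)=x^{n'/e}-1\qquad\text{and}\qquad F_{v,e}(x)=x^{2^{v-1}n'/e}+1\quad(v\geq1).
\]
The roots of $F_{v,e}$ are simple, and they are the roots of unity of order $2^vj$ with $j\mid n'/e$. Hence the characteristic polynomial of $c$ is $\prod_{v,e}F_{v,e}^{\,b(v,e)}$.

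Let $G$ be the dihedral group generated by $c$ and $w_0$. For a factor $F_{v,e}=x^K-\eta$, consider the $K$-dimensional space spanned by vectors $f_i$, $i\in\Z$, subject to $f_{i+K}=\eta f_i$. For either choice of sign, the formulas
\[
c\,f_i=f_{i+1},\qquad w_0\,f_i=\pm f_{-i}
\]
make it a $G$-module. The group $G$ permutes the basis $f_1,\dots,f_K$ up to sign, and $c$ has characteristic polynomial $F_{v,e}$.

A complex $G$-module is determined by the characteristic polynomial of $c$, together with the eigenvalues of $w_0$ on the $(+1)$- and $(-1)$-eigenspaces of $c$. Each $F_{v,e}$ has at most one root in $\{1,-1\}$. When it has one, the choice of sign lets us prescribe the action of $w_0$ on the corresponding eigenline. A suitable direct sum of these modules is therefore isomorphic to $S^\lambda$ as a $G$-module. This proves (1).
\end{proof}

\subsection{Flamingo shapes}

\begin{theorem}\label{thm:flamingo}
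Let $r,d\geq1$ and $n\geq rd$. The module $S^{(d^r,1^{n-rd})}$ has a basis that $c$ and $w_0$ permute up to sign if and only if, for every odd divisor $e$ of $\gcd(n,r-1)$, the remainder of $d-1$ modulo $e$ is even. If this condition fails, then even $c$ alone permutes no basis up to sign, and the module has no web basis.
\end{theorem}
\begin{proof}
Let $e\mid n$ be odd, and write $d-1=qe+s$ with $0\leq s<e$. By Theorem~\ref{thm:general}, it suffices to show that the character value on the cycle type $(e^{n/e})$ is negative exactly when $r\equiv1\pmod e$ and $s$ is odd.

Permutations of this cycle type are even, so we may pass to the conjugate shape $(n-r(d-1),r^{d-1})$. In the notation of Theorem~\ref{thm:littlewood}, this shape has
\[
b_i=r+i\quad(0\leq i\leq d-2),\qquad b_{d-1}=n-(r-1)(d-1).
\]
The first $qe$ of these numbers form $q$ runs of $e$ consecutive integers. So the character value is nonzero exactly when the residues of
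\begin{equation}\label{eq:list}
r,\ r+1,\ \dots,\ r+s-1,\ b_{d-1}
\end{equation}
modulo $e$ are a permutation of $0,1,\dots,s$. Suppose that they are. On each of the $q$ runs, $\sigma$ is a power of an $e$-cycle, which is even. So the character value has the sign of the permutation \eqref{eq:list}.

If $s=0$, this permutation is trivial. If $s=e-1$, it is a power of an $e$-cycle, and so is even. If $1\leq s\leq e-2$, then the $s$ consecutive residues $r,\dots,r+s-1$ fit inside $\{0,\dots,s\}$ only when $r\equiv0$ or $r\equiv1$. In the first case, the permutation is the identity. In the second, it is $1,2,\dots,s,0$, which has sign $(-1)^s$. A negative value therefore requires that $r\equiv1$ and that $s$ be odd.

Conversely, suppose that $r\equiv1\pmod e$ and $s$ is odd. Then $b_{d-1}\equiv0$, so \eqref{eq:list} reduces to $1,2,\dots,s,0$, and the value is negative.
\end{proof}

\begin{example}
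The smallest failure with $r\geq2$ is $S^{(2^4,1)}$, where $n=9$. The conjugate shape is $(5,4)$. Its character is the permutation character on $4$-subsets of $[9]$ minus the permutation character on $3$-subsets. The element $c^3$ fixes no $4$-subset and three $3$-subsets, so its trace is $-3$. No signed permutation matrix of order $3$ has this trace.
\end{example}

\begin{corollary}
Fix $r\geq2$. The modules $S^{(d^r,1^{n-rd})}$ have bases permuted up to sign by $c$ for all $n$ and $d$ if and only if $r-1\in\{1,2,4,8,\dots\}$. For every other $r$, infinitely many of them have no web basis.
\end{corollary}
\begin{proof}
If $r-1$ is a power of $2$, then only $e=1$ occurs in Theorem~\ref{thm:flamingo}. If $r-1$ has an odd divisor $e\geq3$, take $d=2$ and any multiple $n\geq2r$ of $e$.
\end{proof}

\subsection{Final remarks}
The bases given by Theorem~\ref{thm:flamingo} come from an isomorphism of dihedral modules, and we do not know whether they can be chosen to be diagrammatic. The admissible shapes include all rectangles, since an odd $e$ dividing both $rd$ and $r-1$ divides $d$, and then the remainder is $e-1$. A full answer would therefore include web bases for $\mathrm{SL}_r$ in every rank. For $r=4$, any construction must exclude the modules with $3\mid n$ and $d\equiv2\pmod3$, whereas for $r=5$ there is no obstruction of this kind.

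It would also be interesting to know whether, for every admissible shape, the basis in Corollary~\ref{cor:dihedral} extends to a basis of the whole module that is permuted up to sign by $c$ and $w_0$.

\begin{thebibliography}{GPPSS23}

\bibitem[APRU21]{APRU}
P.~Alexandersson, S.~Pfannerer, M.~Rubey, and J.~Uhlin, \emph{Skew characters and cyclic sieving}, Forum Math. Sigma \textbf{9} (2021), e41.

\bibitem[Fra23]{Fraser}
C.~Fraser, \emph{Webs and canonical bases in degree two}, Comb. Theory \textbf{3} (2023).

\bibitem[FPPS25]{FPPS}
C.~Fraser, R.~Patrias, O.~Pechenik, and J.~Striker, \emph{Web invariants for flamingo Specht modules}, Algebr. Comb. \textbf{8} (2025), 235--266; arXiv:2308.07256.

\bibitem[GPPSS23]{GPPSS}
C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P.~Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

\bibitem[JK81]{JK}
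G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Kim24]{Kim}
J.~Kim, \emph{Rotation invariant webs for three row flamingo Specht modules}, arXiv:2402.11994.

\bibitem[Kup96]{Kuperberg}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[Lit51]{Littlewood}
D.~E.~Littlewood, \emph{Modular representations of symmetric groups}, Proc. Roy. Soc. London Ser. A \textbf{209} (1951), 333--353.

\bibitem[Mac95]{Macdonald}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[PPS22]{PPS}
R.~Patrias, O.~Pechenik, and J.~Striker, \emph{A web basis of invariant polynomials from noncrossing partitions}, Adv. Math. \textbf{408} (2022); arXiv:2112.05781.

\bibitem[PPR09]{PPR}
T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

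\bibitem[Pyl09]{Pylyavskyy}
P.~Pylyavskyy, \emph{Non-crossing tableaux}, Ann. Comb. \textbf{13} (2009), 323--339.

\bibitem[Rho10]{Rhoades:CSP}
B.~Rhoades, \emph{Cyclic sieving, promotion, and representation theory}, J. Combin. Theory Ser. A \textbf{117} (2010), 38--76.

\bibitem[Rho17]{Rhoades:skein}
B.~Rhoades, \emph{A skein action of the symmetric group on noncrossing partitions}, J. Algebraic Combin. \textbf{45} (2017), 81--127.

\end{thebibliography}

\end{document}
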